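\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XG}{\mathcal X_G}
\newcommand{\YG}{\mathcal Y_G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\td}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Solvability of Structure from Motion from Lines}
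\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ calibrated cameras of unknown pose photograph $n$ unknown lines in space, and that each camera sees only some of the lines. We determine exactly which visibility patterns allow a generic scene to be recovered from its image lines, up to similarity. There are finitely many reconstructions if and only if the visibility graph has at least $3m+2n-3$ edges and satisfies a count of Laman type. There is exactly one complex reconstruction if and only if, in addition, a redundancy condition and a connectivity condition hold. Both criteria can be tested in polynomial time. We also compute, for every visibility graph, the dimension of the variety of consistent image lines.
\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

A \emph{calibrated camera} is a pinhole camera $\PP^3\dashrightarrow\PP^2$ with a matrix of the form
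\[
R\,[\,I_3\mid -c\,],\qquad R\in\SO_3,\quad c\in\CC^3 .
\]
Here $R$ is the orientation and $c$ is the center. We work over $\CC$, and the dot and cross products are extended bilinearly to $\CC^3$. A line $L=p+\CC d$ that misses the center is mapped to the image line with coefficient vector $\ell=R\,(d\times(c-p))$.

Now let $m$ cameras observe $n$ lines. The \emph{visibility graph} $G$ is the bipartite graph that has an edge $ij$ whenever camera $i$ sees line $j$. We write $E$ for its edge set and assume that it has no isolated vertices. A \emph{scene} consists of cameras $(R_i,c_i)$ and lines $L_j=p_j+\CC d_j$ such that $c_i\notin L_j$ for all $ij\in E$. Scenes form a smooth irreducible variety $\XG$ of dimension $6m+4n$, and taking pictures is the map
\[
\Upsilon_G:\XG\to(\PP^2)^E,\qquad \ell_{ij}=R_i\,\big(d_j\times(c_i-p_j)\big).
\]
We call the Zariski closure $\YG$ of its image the \emph{line image variety} of $G$.

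The similarities $y\mapsto sAy+b$, with $s\in\CC^*$ and $A\in\SO_3$, form a group of dimension $7$. It acts on $\XG$ by moving the centers and the lines and replacing $R_i$ by $R_iA^{-1}$. This action is free and preserves $\Upsilon_G$. We say that $G$ is \emph{finitely solvable} if the fiber of $\Upsilon_G$ through a generic scene consists of finitely many orbits, and \emph{uniquely solvable} if it is a single orbit. This paper characterizes both properties.

The algebraic geometry of line images has mostly been studied with one half of the scene known. For known cameras, Breiding, Rydell, Shehu and Torres \cite{BRST} introduced the line multiview variety. Breiding, Duff, Gustafsson, Rydell and Shehu \cite{BDGRS} proved that, if no four centers are collinear, its ideal is generated by equations that involve three views each. Their paper is our starting point. Connelly and Shehu \cite{CS} treat the opposite case of known lines. In structure from motion neither half is known, and consistency can no longer be checked on a bounded number of views; see Example~\ref{ex:cycle}.

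For three calibrated views the reconstruction problem is classical. Thirteen lines admit a linear algorithm \cite{SA,WHA}, and the case of six lines is studied in \cite{LH,HN}. For many views there are numerical methods such as \cite{TK}. Minimal problems for points and lines have been classified under complete visibility \cite{PLMP,KAK}, and a large class of them under partial visibility in three views \cite{PL1P}. These classifications rest on computer checks of finitely many candidates. Graph-theoretic work on solvability \cite{OS,TOP,AKFP} starts from the relative geometry of pairs of cameras, which line correspondences in two views do not constrain. To our knowledge, no combinatorial criterion was known for lines with arbitrary visibility.

Our criteria use two counts. For a set $F$ of edges let $m(F)$ and $n(F)$ be the numbers of cameras and lines that it touches, and put
\[
w(F):=3\,m(F)+2\,n(F).
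\]
For $\kappa\in\{3,4\}$ we call $F$ \emph{$\kappa$-sparse} if $|F'|\le w(F')-\kappa$ for every nonempty $F'\subseteq F$. Let $r_\kappa(F)$ be the largest size of a $\kappa$-sparse subset of $F$. A \emph{$\kappa$-circuit} is a minimal set that is not $\kappa$-sparse, and a \emph{circuit} is a $3$-circuit or a $4$-circuit.

\begin{theorem}\label{thm:finite}
For every visibility graph,
\[
\dim\YG=r_3(E)+r_4(E).
\]
The graph $G$ is finitely solvable if and only if it has at least $3m+2n-3$ edges and contains a $4$-sparse set of $3m+2n-4$ edges.
\end{theorem}

In particular, the ideal of $\YG$ is zero exactly when $E$ is $4$-sparse. The $4$-circuits are therefore the minimal sets of image lines that satisfy a polynomial relation.

We turn to uniqueness. A line that is seen once cannot be reconstructed. A line that is seen twice puts no constraint on the cameras, and it is recovered afterwards by intersecting two planes. So it is enough to consider lines that are seen at least three times.

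\begin{theorem}\label{thm:unique}
Suppose that every line is seen by at least three cameras. Then $G$ is uniquely solvable if and only if the following three conditions hold.
\begin{itemize}
\item[\textup{(U1)}] $G$ is finitely solvable.
\item[\textup{(U2)}] Every edge lies in a circuit.
\item[\textup{(U3)}] Whenever the cameras are split into two nonempty groups, at least three lines are seen from both groups.
\end{itemize}
\end{theorem}

The theorem counts complex reconstructions. Under (U1)--(U3), a generic real scene is thus also the only real scene with its images. If (U2) fails, we do not claim that the additional reconstructions are real.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If all cameras see all lines, then finite and unique solvability are both equivalent to $(m-2)(n-3)\ge3$.
\item Every $4$-circuit is uniquely solvable. It has $3m+2n-3$ edges, the least number possible for a finitely solvable graph.
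\item The dimension of $\YG$ and the conditions \textup{(U1)--(U3)} can be evaluated in deterministic polynomial time.
\end{enumerate}
\end{corollary}

The two theorems are counterparts of the characterizations of rigid graphs \cite{PG,Lam} and of globally rigid graphs \cite{Hen,Con,JJ} in the plane. We do not use those results, but we borrow several ideas from rigidity theory and credit them where they occur. The main new step is that the images of a $4$-circuit determine the vanishing points of its lines. We prove it by letting the orientation of one camera degenerate to a matrix of rank one. None of the proofs uses a computer.

Theorem~\ref{thm:finite} is proved in Section~\ref{sec:dimension}, and vanishing points are the subject of Section~\ref{sec:vanishing}. Sections~\ref{sec:sufficient} and~\ref{sec:necessary} establish the two directions of Theorem~\ref{thm:unique}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:main} and some examples.

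Throughout, a point of an irreducible variety is \emph{generic over} a subfield of $\CC$ if it lies in no proper subvariety defined over that field. The field is $\QQ$ unless we say otherwise. When we call two points generic, we do not mean that they are independent of each other. We write $\td$ for the transcendence degree over $\QQ$ of the field generated by the affine coordinates of a point.

\section{The Dimension of the Line Image Variety}\label{sec:dimension}

We obtain Theorem~\ref{thm:finite} by computing the kernel of the differential of $\Upsilon_G$. For an edge $e=ij$, the plane through $c_i$ and $L_j$ has the normal
\[
h_e=d_j\times(c_i-p_j),
\]
and the image line $\ell_e=R_ih_e$ is characterized by the two equations
\begin{equation}\label{eq:two}
(R_i^{-1}\ell_e)\cdot d_j=0,\qquad (R_i^{-1}\ell_e)\cdot(c_i-p_j)=0 .
\end{equation}
The first one involves only orientations and directions, a fact already used in \cite{LH}. Both lead to matrices of the following kind.

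\begin{definition}
Let $F$ be a set of edges between cameras and lines, with parallel edges allowed. A \emph{normal configuration} $(d,h)$ on $F$ consists of a direction $d_j\in\PP^2$ for each line and a normal $h_e\in\PP(d_j^\perp)$ for each edge $e=ij$. After choosing representatives, it defines a linear map
\[
T_F(d,h):\ \bigoplus_i\CC^3\oplus\bigoplus_j\CC^3/\CC d_j\to\CC^F,\qquad (c,p)\mapsto\big(h_e\cdot(c_i-p_j)\big)_{e=ij}.
\]
The sums run over the vertices of $F$, so the domain has dimension $w(F)$. The kernel contains the three-dimensional space of \emph{translations}, in which all $c_i$ and $p_j$ are given by one vector. A \emph{stress} is a linear dependency among the rows, that is, a vector $\lambda\in\CC^F$ such that the vectors $\lambda_eh_e$ sum to zero at every vertex.
\end{definition}

The theorem will follow from two rank formulas. We write $d\times h$ for the family of normals $d_j\times h_e$.

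\begin{proposition}\label{prop:ranks}
Let $(d,h)$ be the normal configuration of a generic scene. For all $F\subseteq E$,
\[
\rank T_F(d,h)=r_4(F)\qquad\text{and}\qquad\rank T_F(d,d\times h)=r_3(F).
\]
\end{proposition}

We record some immediate consequences of the counts. Adding one edge to a $4$-sparse set, possibly a parallel copy of an existing edge, gives a $3$-sparse set. A $\kappa$-circuit $H$ has $w(H)-\kappa+1$ edges. Hence
\begin{equation}\label{eq:circuit}
r_3(H)=w(H)-3\quad\text{for every circuit $H$ of either kind.}
\end{equation}
Stars are $4$-sparse. Deleting a vertex from a $4$-circuit and counting edges therefore shows that its cameras have degree at least $4$ and its lines have degree at least $3$.

\subsection{The Matrix for Positions}

The first lemma is a variant of Whiteley's theorem on parallel redrawings \cite{Whi}. We give a direct proof.

\begin{lemma}\label{lem:generic}
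For a generic normal configuration, the rows of $T_F(d,h)$ are independent if and only if $F$ is $3$-sparse.
\end{lemma}

\begin{proof}
Because of the translations, an independent set is $3$-sparse. For the converse, let $F$ be a minimal dependent set. It has a stress $\lambda$ that is unique up to scaling and has no zero entry. Let $(c,p)$ lie in the kernel.

The rank of $T_F$ is constant near $(d,h)$, so $\lambda$ extends to a family of stresses along any curve of normal configurations through $(d,h)$. Along the curve we have $\sum_e\lambda_e(t)\,h_e(t)\cdot(c_i-p_j)=0$, with the vectors $c_i$ and $p_j$ kept fixed. Differentiating gives
\[
\sum_{e=ij}\lambda_e\,\dot h_e\cdot(c_i-p_j)=0\qquad\text{whenever }\ \dot h_e\cdot d_j+h_e\cdot\dot d_j=0\ \text{ for all } e=ij .
\]
Varying a single normal shows that $c_i-p_j=t_ed_j$ for some $t_e\in\CC$. Varying a single direction $d_j$ then shows that $\sum_{e\ni j}\lambda_et_eh_e=0$.

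Let $\varphi$ be a linear form on $\CC^3$. Since $\varphi(c_i)=\varphi(p_j)+t_e\varphi(d_j)$, the vector $(\lambda_e\varphi(c_i))_{e=ij}$ is again a stress. It is a multiple of $\lambda$, so $\varphi(c_i)$ does not depend on $i$. Hence $(c,p)$ is a translation. We conclude that $|F|-1=w(F)-3$, so $F$ is not $3$-sparse.
\end{proof}

\begin{lemma}\label{lem:scene}
Let $(d,h)$ be the normal configuration of a generic scene, and let $F\subseteq E$. If $F$ is $4$-sparse, then $(d,h)$ restricts to a generic normal configuration on $F$. The rows of $T_F(d,h)$ are independent if and only if $F$ is $4$-sparse.
\end{lemma}

\begin{proof}
Let $F$ be $4$-sparse and take a generic normal configuration on $F$. For $e=ij\in F$, add a parallel copy of $e$ with a generic normal. The rows remain independent by Lemma~\ref{lem:generic}. So some vector in the kernel of $T_F$ has $c_i-p_j\notin\CC d_j$. A general vector in the kernel has this property for all edges at once, and it gives a scene on $F$ with the prescribed normals. Thus the map from scenes to normal configurations on $F$ is dominant. This proves the first claim, and independence follows from Lemma~\ref{lem:generic}.

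Conversely, on every nonempty set of edges the scene itself gives a kernel vector that is not a translation. So an independent set is $4$-sparse.
\end{proof}

The two lemmas show in particular that $r_3$ and $r_4$ are rank functions of matroids.

\subsection{The Matrix for Orientations}

On a $4$-circuit the normals of a scene are not generic, so Lemma~\ref{lem:generic} does not apply to $d\times h$. We use instead that the operation $h\mapsto d\times h$ depends on the metric, while the condition of coming from a scene does not.

\begin{lemma}\label{lem:rotation}
Let $H$ be a $4$-circuit and let $(d,h)$ be the normal configuration of a generic scene. The kernel of $T_H(d,d\times h)$ consists of the translations.
\end{lemma}

\begin{proof}
Fix generic directions $d$ and put $\Pi=\prod_{ij\in H}\PP(d_j^\perp)$. Modulo translations, $T_H$ is a square matrix. Its determinant $\Delta$ is a multilinear form on $\Pi$, and $\Delta\ne0$ by Lemma~\ref{lem:generic}. Let $D_d\subseteq\Pi$ be the closure of the set of normals of scenes with directions $d$. It is irreducible. By Lemma~\ref{lem:scene}, $\Delta$ vanishes on $D_d$, and the projection of $D_d$ that forgets any one edge is dominant. So $D_d$ is a hypersurface whose equation involves every normal and divides $\Delta$. Hence $D_d=\{\Delta=0\}$.

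A general quadratic form $\theta$ on the space of normals defines an involution $\iota_{\theta,j}$ of $\PP(d_j^\perp)$, which sends a normal to the one that is $\theta$-orthogonal to it. For the standard form this is $h\mapsto d_j\times h$. The group $\prod_j\PGL(d_j^\perp)$ acts on $\Pi$, with the $j$-th factor moving all normals at line $j$. Let $\mathcal S$ be the stabilizer of $D_d$, a closed subgroup.

Suppose that the lemma is false. Then $(\iota_{\theta,j})_j\in\mathcal S$ for the standard form $\theta$, and this holds for every generic $d$. Since $D_{Ad}=A^{-T}D_d$ for $A\in\GL_3$, it follows that $(\iota_{\theta,j})_j\in\mathcal S$ for a dense set of forms $\theta$.

Two general quadratic forms on distinct planes $d_j^\perp$ and $d_l^\perp$ extend to a common form after rescaling. The image of $\mathcal S$ in $\PGL(d_j^\perp)\times\PGL(d_l^\perp)$ is closed, so it contains all pairs of involutions. Every element of $\PGL_2$ is a product of two involutions, and therefore $\mathcal S$ surjects onto each product of two factors. This forces $\mathcal S$ to be the whole product, by an argument familiar from \cite{Rib}. Indeed, for $l\ne j$ the kernel of the $l$-th projection of $\mathcal S$ surjects onto the $j$-th factor. The iterated commutator of these kernels lies in the $j$-th factor, and it is all of that factor because $\PGL_2$ is perfect.

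Finally, fix a camera $i$ and move its center to infinity in a general direction $a$. The edges of $H$ not at $i$ form a $4$-sparse set. By Lemma~\ref{lem:scene}, $D_d$ thus contains every point of $\Pi$ with $h_{ij}=d_j\times a$ for all edges at $i$. Every point of $\Pi$ can be moved to such a point by $\mathcal S$. Hence $D_d=\Pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ranks}]
The first formula is Lemma~\ref{lem:scene}. For the second, let $F_0$ be the set of edges that lie in no $4$-circuit of $F$. It is $4$-sparse, so $(d,d\times h)$ is generic on $F_0$. Extend it to a generic normal configuration $(d,\tilde h)$ on $F$. For each $4$-circuit $H\subseteq F$, the kernels of $T_H(d,d\times h)$ and $T_H(d,\tilde h)$ both consist of the translations, by Lemmas~\ref{lem:rotation} and~\ref{lem:generic}. So $T_F(d,d\times h)$ and $T_F(d,\tilde h)$ have the same kernel. The rank of the latter is $r_3(F)$.
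\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $[\omega]$ be the matrix of $y\mapsto\omega\times y$. We write a tangent vector at a generic scene as $(\omega,\eta,\dot c,\dot p)$, where $\dot R_i=-R_i[\omega_i]$ and $\dot d_j=\eta_j\times d_j$, and where $\eta_j$ and $\dot p_j$ are taken modulo $d_j$. By \eqref{eq:two}, the image line of $e=ij$ is fixed to first order if and only if
\begin{equation}\label{eq:linearized}
(d_j\times h_e)\cdot(\omega_i-\eta_j)=0\qquad\text{and}\qquad h_e\cdot(\dot c_i-\dot p_j)=-(\omega_i\times h_e)\cdot(c_i-p_j).
\end{equation}

For every solution $(\omega,\eta)$ of the first system, the second can be solved for $(\dot c,\dot p)$. It suffices to check this on each minimal dependent set of rows of $T_E(d,h)$, that is, on each $4$-circuit. There all $\omega_i$ and $\eta_j$ are given by one vector $\omega_0$, by Lemma~\ref{lem:rotation}. So $\dot c_i=\omega_0\times c_i$ and $\dot p_j=\omega_0\times p_j$ is a solution.

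By Proposition~\ref{prop:ranks}, the kernel of the differential of $\Upsilon_G$ has dimension $2w(E)-r_3(E)-r_4(E)$. As $\dim\XG=2w(E)$, the formula for $\dim\YG$ follows.

The graph is finitely solvable exactly when $\dim\YG=2w(E)-7$, which means $r_3(E)=w(E)-3$ and $r_4(E)=w(E)-4$. Given the second equality, the first holds if and only if $|E|\ge w(E)-3$, because a $4$-sparse set together with one more edge is $3$-sparse.
\end{proof}

\section{Vanishing Points on Circuits}\label{sec:vanishing}

The \emph{vanishing point} of an edge $e=ij$ is $v_e=R_id_j\in\PP^2$. It lies on the image line $\ell_e$, but it is not part of the data. This section shows that it can be recovered whenever $e$ lies in a circuit.

\begin{proposition}\label{prop:vanishing}
Let $x$ and $x'$ be generic scenes with $\Upsilon_G(x)=\Upsilon_G(x')$. Then $v_e=v'_e$ for every edge $e$ that lies in a circuit.
\end{proposition}

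Here is the idea. Put $Q_i=R_i^{-1}R'_i$. The normal $h_{ij}$ is orthogonal to both $d_j$ and $Q_id'_j$. If the vanishing points differ, it is therefore $d_j\times Q_id'_j$. On a $4$-circuit, the existence of $x$ and of $x'$ then gives two determinantal equations in $(Q,d,d')$. A dimension count forces them to have a common factor, and we prove that they do not.

Until the proof of the proposition we fix a $4$-circuit $H$, with cameras $1,\dots,m$ and lines $1,\dots,n$. Let camera $1$ see the lines $1,\dots,k$, so that $k\ge4$. Let $H_0$ be the set of edges of $H$ not at camera $1$. It is $4$-sparse and touches all the other vertices.

\subsection{Degenerating One Orientation}

Call a normal configuration $(d,h)$ on $H_0$ \emph{regular} if the rows of $T_{H_0}(d,h)$ are independent. The kernel $K$ then has dimension $w(H_0)-|H_0|=k$. Choose a basis $(c^s,p^s)$, $1\le s\le k$, of $K$. For $a\in\CC^3$ define the $k\times k$ matrix
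\[
A(a)=\big((d_j\times a)\cdot p^s_j\big)_{1\le j,s\le k}.
\]
Let $\tau(a)\in\CC^k$ be the coordinate vector of the translation by $a$. Then $A(a)\tau(a)=0$, so each column of the adjugate of $A(a)$ is proportional to $\tau(a)$. The entries of $\tau$ are linear forms without a common factor. Hence
\begin{equation}\label{eq:sigma}
\adj A(a)=\tau(a)\,\sigma(a)^T
\end{equation}
for a vector $\sigma=(\sigma_1,\dots,\sigma_k)$ of forms of degree $k-2$.

We compactify $\SO_3$ by quaternions. The Euler--Rodrigues matrix $Q(q)$ is quadratic in $q\in\CC^4$, and $q\mapsto Q(q)/|q|^2$ identifies the complement of the quadric $\{|q|^2=0\}\subset\PP^3$ with $\SO_3$. Here $|q|^2$ is the sum of the squares of the coordinates. Quaternion conjugation satisfies $Q(\bar q)=Q(q)^T$. Let
\[
\Gamma=\{a\in\PP^2\mid a\cdot a=0\}
\]
be the \emph{absolute conic}. On the quadric we have $Q(q)=ab^T$ with $a,b\in\Gamma$, and this identifies the quadric with $\Gamma\times\Gamma$.

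The rotations about a coordinate axis form a line in $\PP^3$. It can be parametrized so that $|q|^2=t$ and $Q(q)$ has the eigenvalues $1,t,t^2$. Multiplying by rotations on both sides, we obtain through each point of the quadric a line on which
\begin{equation}\label{eq:transversal}
|q|^2=t,\qquad Q(q)=ab^T+t\,\hat a\hat b^T+O(t^2).
\end{equation}
Here $\hat a\perp a$ and $\hat b\perp b$ are unit vectors. Note that $\hat a\times a=\pm\sqrt{-1}\,a$.

Given a second tuple of directions $d'$, put
\[
P(d,h;d')(q)=\frac1{|q|^2}\,\det\Big(\big(d_j\times Q(q)d'_j\big)\cdot p_j^s\Big)_{1\le j,s\le k}.
\]
On the line \eqref{eq:transversal}, the matrix in this formula is
\[
\operatorname{diag}(b\cdot d'_j)\,A(a)+t\operatorname{diag}(\hat b\cdot d'_j)\,A(\hat a)+O(t^2).
\]
It is singular at $t=0$, so $P(d,h;d')$ is a polynomial of degree $2k-2$. We differentiate the determinant at $t=0$, using \eqref{eq:sigma} and $(A(\hat a)\tau(a))_j=\pm\sqrt{-1}\,a\cdot d_j$. This shows that the restriction of $P(d,h;d')$ to $\Gamma\times\Gamma$ is given locally, up to a unit, by
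\begin{equation}\label{eq:beta}
\beta(a,b)=\sum_{j=1}^k\sigma_j(a)\,(a\cdot d_j)\,(\hat b\cdot d'_j)\prod_{\substack{l\le k\\ l\ne j}}(b\cdot d'_l).
\end{equation}

From $\sigma(a)^TA(a)\tau(\hat a)=0$ we get $\sum_j\sigma_j(a)(a\cdot d_j)=0$. So replacing $\hat b$ by another vector of $b^\perp\setminus\CC b$ only rescales $\beta$. The formula therefore makes sense for any smooth conic $\Gamma$. The linear forms given by $a$ and $b$ are equations of the tangent lines at $a$ and $b$, and the one given by $\hat b$ is an equation of any other line through $b$. Moreover, $\sigma$ is $\GL_3$-equivariant up to a constant. When $(d,h)$ is generic and $d'=d$, we may thus replace the absolute conic by a conic that is generic over $\QQ(d,h)$.

\begin{lemma}\label{lem:sigma}
Let $(d,h)$ be generic and $1\le j\le k$. Then $\sigma_j$ does not vanish at the two points of $\Gamma\cap d_j^\perp$.
\end{lemma}

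\begin{proof}
We first show that $\sigma_j\ne0$. Let $a$ be generic over $\QQ(d,h)$, and extend $(d,h)$ to $H$ by $h_{1l}=d_l\times a$. By Lemma~\ref{lem:scene}, these are the normals of an arrangement in which $c_1$ is the point at infinity in direction $a$, and the other centers and the lines are generic.

A stress $\lambda$ on $H$ gives affine functions $f_e(y)=\lambda_eh_e\cdot(y-p_l)$ for $e=il$, which we view as linear forms on $\CC^4$. The form $f_e$ vanishes on $c_i$ and $L_l$. The forms sum to zero at every line and at every finite center, and hence also at $c_1$. Conversely, every family of linear forms with these two properties comes from a stress. This description is invariant under $\PGL_4$, and a generic projective transformation takes our arrangement to a generic one. By Lemma~\ref{lem:scene}, the stress is unique up to scaling and has no zero entry.

Because of the translations, deleting the columns of camera $1$ does not change the stresses. As the rows of $H_0$ are independent, restriction to the edges at camera $1$ identifies the stresses with the left kernel of $A(a)$. So $A(a)$ has corank one, and $\sigma(a)$ has no zero entry.

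Now consider pairs consisting of a smooth conic and a point $a\ne d_j$ on it whose tangent line passes through $d_j$. They form an irreducible variety that dominates the $a$-plane and is generically finite over the space of conics. For a generic conic, both such points $a$ are therefore generic in the plane over $\QQ(d,h)$. Hence $\sigma_j(a)\neq0$.
\end{proof}

Suppose that $(d,h)$ and $d'$ are each generic, and fix $b\in\Gamma\cap(d'_j)^\perp$. Only the $j$-th term of \eqref{eq:beta} survives, and
\begin{equation}\label{eq:slice}
\beta(a,b)=\text{(nonzero constant)}\cdot\sigma_j(a)\,(a\cdot d_j).
\end{equation}
In particular $P(d,h;d')\ne0$. The \emph{mirror image} of a curve in $\Gamma\times\Gamma$ is its image under the exchange of the two factors.

\begin{lemma}\label{lem:mirror}
Let $(d,h)$ be generic, let $d'=d$, and let $B_0$ be the divisor of $\beta$ on $\Gamma\times\Gamma$.
\begin{enumerate}
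\item For $1\le j\le k$ and $a\in\Gamma\cap d_j^\perp$, the point $(a,a)$ has multiplicity one on $B_0$.
\item The divisor $B_0$ and its mirror image have no common component other than the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from \eqref{eq:slice} and Lemma~\ref{lem:sigma}, since $a\cdot d_j$ has simple zeros on $\Gamma$.

For the second part we work over the field $\QQ(d,h)$ and take $\Gamma$ generic. Another common component would give a triple $(\Gamma,a,b)$ of transcendence degree $6$ with $a\ne b$ and $\beta(a,b)=\beta(b,a)=0$. The conics with prescribed tangent lines at $a$ and $b$ form a pencil. So the two points and their tangent lines would have transcendence degree at least $5$. We show that they have transcendence degree at most $4$.

Choose independent linear forms $X,Y,Z$, defined over the field generated by $a$ and $b$, with $X(a)=Y(b)=Z(a)=Z(b)=0$. The tangent lines at $a$ and $b$ have equations $X+sZ$ and $Y+rZ$. Write $X_j,Y_j,Z_j$ for the values at $d_j$. Our two equations become
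\begin{align*}
f(r,s)&:=\sum_j\sigma_j(a)\,Z_j\,(X_j+sZ_j)\prod_{l\ne j}(Y_l+rZ_l)=0,\\
f^*(r,s)&:=\sum_j\sigma_j(b)\,Z_j\,(Y_j+rZ_j)\prod_{l\ne j}(X_l+sZ_l)=0 .
\end{align*}
When $Z_j\ne0$, put $r_j=-Y_j/Z_j$ and $s_j=-X_j/Z_j$. These are the parameters of the lines that join $d_j$ to $b$ and to $a$. If $(a,b)$ has transcendence degree at most $2$, there is nothing to prove.

Suppose that $(a,b)$ has transcendence degree $3$. By symmetry, $a$ is generic and $b$ is not algebraic. Then no $\sigma_j(a)$ vanishes, at most one $Z_j$ vanishes, and $b$ lies on at most one line that joins two of the $d_j$. Since $k\ge4$, there is an index $j$ such that $Z_j\ne0$ and the line through $b$ and $d_j$ contains no other $d_l$. Then $f(r_j,s)$ is a nonzero polynomial in $s$. So $f\ne0$, and $(r,s)$ contributes at most $1$ to the transcendence degree.

Suppose that $(a,b)$ has transcendence degree $4$. We must show that $f$ and $f^*$ are coprime. The $r_j$ are distinct, and so are the $s_j$. Moreover, $f(r_j,s)$ is a nonzero constant times $s-s_j$, and $f^*(r,s_j)$ is a nonzero constant times $r-r_j$. An irreducible common factor $g$ has degree at most one in $s$, as it divides $f$, and at most one in $r$, as it divides $f^*$. If $g$ depended only on $r$, it would vanish at every $r_j$, which is impossible. The same applies to $s$. So $\{g=0\}$ is the graph of a M\"obius transformation.

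The quotient $f/g$ depends only on $r$ and does not vanish at $r_j$. Hence $g(r_j,s_j)=0$ for all $j$. The points $d_1,\dots,d_4$ thus have the same cross-ratio when seen from $a$ and from $b$. This is impossible, because the cross-ratio is a nonconstant function of the viewpoint, and $a$ and $b$ are independent.
\end{proof}

\subsection{Two Coprime Determinants}

For $\zeta=(Q_2,\dots,Q_m,d,d')\in\SO_3^{m-1}\times(\PP^2)^{2n}$ and $ij\in H_0$ put
\[
h_{ij}=d_j\times Q_id'_j,\qquad h'_{ij}=Q_i^{-1}h_{ij}.
\]
Let $\mathcal U$ be the open set where these vectors are nonzero and both $(d,h)$ and $(d',h')$ are regular. For $\zeta\in\mathcal U$ define, up to scaling,
\[
P_\zeta(q)=P(d,h;d')(q),\qquad P'_\zeta(q)=P(d',h';d)(\bar q).
\]

\begin{lemma}\label{lem:coprime}
The set $\mathcal U$ is nonempty. For generic $\zeta\in\mathcal U$, the common zero set of $P_\zeta$ and $P'_\zeta$ in $\PP^3$ has dimension at most one.
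\end{lemma}

\begin{proof}
Fiber dimension is upper semicontinuous, and a surface in $\PP^3$ meets the quadric in at least a curve. So it suffices to find one $\zeta\in\mathcal U$ for which the two polynomials cut out curves on $\Gamma\times\Gamma$ without a common component.

Take jointly generic vectors $c_i,p_j,d_j$, and define $\zeta(\eps)$ by
\[
Q_i=\exp(\eps[c_i]),\qquad d'_j=\exp(-\eps[p_j])\,d_j .
\]
As $\eps\to0$, both $h_{ij}/\eps$ and $h'_{ij}/\eps$ tend to $h^0_{ij}=d_j\times((c_i-p_j)\times d_j)$. By Lemma~\ref{lem:scene}, $(d,h^0)$ is a generic normal configuration on $H_0$. Hence $\zeta(\eps)\in\mathcal U$ for small $\eps\ne0$. Choose bases of the two kernels that depend holomorphically on $\eps$. The divisors $B_\eps$ and $B'_\eps$ that $P_{\zeta(\eps)}$ and $P'_{\zeta(\eps)}$ cut out on $\Gamma\times\Gamma$ then converge to the divisor $B_0$ of Lemma~\ref{lem:mirror}, formed with $(d,h^0)$, and to its mirror image.

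Suppose that $B_\eps$ and $B'_\eps$ share an irreducible curve $C_\eps$ for all small $\eps\neq0$. Pass to a sequence $\eps\to0$ along which the bidegree of $C_\eps$ is constant and both $C_\eps$ and $B_\eps-C_\eps$ converge. By Lemma~\ref{lem:mirror}(2), the limit of $C_\eps$ is a positive multiple of the diagonal. By Lemma~\ref{lem:mirror}(1), the multiple is one, and the limit of $B_\eps-C_\eps$ misses the points $(a,a)$ with $a\in\Gamma\cap d_j^\perp$ and $j\le k$. So $C_\eps$ has bidegree $(1,1)$. It is the graph of an automorphism of $\Gamma$, and this automorphism is induced by a rotation $M_\eps\in\SO_3$.

For $a\in\Gamma\cap d_j^\perp$, the point $(a,\exp(-\eps[p_j])a)$ lies on $B_\eps$ by \eqref{eq:beta}. It tends to $(a,a)$, so for small $\eps$ in our sequence it lies on $C_\eps$. Thus $M_\eps$ maps $\Gamma\cap d_j^\perp$ onto $\Gamma\cap(d'_j)^\perp$, which gives $M_\eps d_j=\pm d'_j$ for $j\le k$. In particular $d'_1\cdot d'_2=\pm\, d_1\cdot d_2$ along the sequence. But $d'_1\cdot d'_2$ is a holomorphic function of $\eps$ whose derivative at $0$ is $(p_2-p_1)\cdot(d_1\times d_2)\ne0$. This is a contradiction.
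\end{proof}

\subsection{Comparing Two Reconstructions}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
We begin with the edges of a $4$-circuit $H$, and restrict both scenes to $H$. Put $Q_i=R_i^{-1}R'_i$, and let $F\subseteq H$ be the set of edges with $v_e=v'_e$. So $ij\in F$ means that $Q_id'_j=d_j$ in $\PP^2$. For $ij\notin F$ we have $h_{ij}=d_j\times Q_id'_j$.

By Lemma~\ref{lem:scene}, $\td(d,h)=2n+|H|-1=3m+4n-4$, and each normal is algebraic over the directions and the remaining normals. After rotating $x'$ we may assume that $Q_1$ is generic over $\QQ(x)$. Then
\begin{equation}\label{eq:count}
\td(Q,d,d',h)\ge3m+4n-1 .
\end{equation}

Suppose that $\emptyset\ne F\ne H$. The equations $Q_i^{-1}d_j=d'_j$ for $ij\in F$ define a subscheme of $\SO_3^m\times(\PP^2)^n$ over $\QQ(d)$. Its tangent space at $(Q,d')$ is given by the conditions $\omega_i-\eta_j\in\CC d'_j$ for $ij\in F$. Now $d'$ is generic, and $F$ together with a parallel copy of one edge is $3$-sparse. By Lemma~\ref{lem:generic}, these conditions have rank at least $|F|+1$. Hence $\td(Q,d,d')\le3m+4n-|F|-1$. The normals outside $F$ are determined by $(Q,d,d')$, and those in $F$ add at most $|F|-1$ to the transcendence degree. This contradicts \eqref{eq:count}.

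Suppose that $F=\emptyset$, and put $\zeta=(Q_2,\dots,Q_m,d,d')$. The two normal configurations on $H_0$ attached to $\zeta$ are those of $x$ and $x'$. Each is generic, so $\zeta\in\mathcal U$, and $P_\zeta\ne0$ by \eqref{eq:slice}. Translating $x$ so that $c_1=0$ gives a nonzero vector of $K$ with $(d_j\times Q_1d'_j)\cdot p_j=0$ for $j\le k$. Hence $P_\zeta$ vanishes at $Q_1$. The same argument for $x'$ shows that $P'_\zeta$ vanishes at $Q_1$.

In particular, $Q_1$ has transcendence degree at most $2$ over $\QQ(\zeta)$. We have $\dim\mathcal U=3m+4n-3$, and $h$ is determined by $(\zeta,Q_1)$. So \eqref{eq:count} forces $\zeta$ to be generic and $Q_1$ to have transcendence degree exactly $2$ over $\QQ(\zeta)$. This contradicts Lemma~\ref{lem:coprime}. We conclude that $F=H$.

We return to the whole graph $G$ and consider an edge $e$ that lies in a $3$-circuit but in no $4$-circuit. Here we adapt Connelly's observation \cite{Con} that equivalent generic frameworks share their stresses. The differentials of $\Upsilon_G$ at $x$ and at $x'$ have the same image, namely the tangent space of $\YG$ at the generic point $\ell=\Upsilon_G(x)$.

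By Proposition~\ref{prop:ranks}, $T_E(d,d\times h)$ has a stress $\mu$ with $\mu_e\ne0$. For a tangent vector at $x$ and an edge $f=ij$, differentiating $\ell_f\cdot v_f=0$ gives $\dot\ell_f\cdot v_f=(d_j\times h_f)\cdot(\omega_i-\eta_j)$. So every tangent vector of $\YG$ at $\ell$ satisfies
\[
\sum_{f\in E}\mu_f\,\dot\ell_f\cdot v_f=0 .
\]

The row $e$ of $T_E(d',h')$ is not in the span of the other rows. By \eqref{eq:linearized}, there is a tangent vector at $x'$ that fixes all orientations and directions and moves $\ell_e$ but no other image line. It satisfies $\dot\ell_e\cdot v'_e=0$, and the last display gives $\dot\ell_e\cdot v_e=0$. Both vanishing points are thus orthogonal to the independent vectors $\ell_e$ and $\dot\ell_e$. Hence they coincide.
\end{proof}

\section{From Vanishing Points to Cameras}\label{sec:sufficient}

We now show that the three conditions of Theorem~\ref{thm:unique} are sufficient. Once the vanishing points are known, the remaining task is to recover the orientations.

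\begin{proposition}\label{prop:orientations}
Suppose that $G$ satisfies \textup{(U1)} and \textup{(U3)}. Let $d$ and $d'$ be generic tuples of directions, and let $Q_1,\dots,Q_m\in\SO_3$ satisfy $Q_id'_j=d_j$ in $\PP^2$ for all $ij\in E$. Then $Q_1=\dots=Q_m$.
\end{proposition}

The proof removes one line without losing rigidity and then moves that line. This follows the idea behind Tanigawa's theorem on vertex-redundantly rigid graphs \cite{Tan}.

Given a partition of the cameras of a bipartite graph into $t$ classes, let $t_j$ be the number of classes that see line $j$. We call $\sum_j(t_j-1)$ the \emph{overlap} of the partition. The graph is \emph{well linked} if it has at least two cameras and every partition into $t\ge2$ classes has overlap at least $\max(2t-2,3)$.

\begin{lemma}\label{lem:degree2}
Every well linked simple graph has a well linked subgraph in which some line has degree exactly two.
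\end{lemma}

\begin{proof}
Deleting lines of degree one changes no overlap, so assume that there are none. We look for a well linked subgraph $F$ without lines of degree one such that $|F|\le2m(F)+n(F)-1$. If the whole graph satisfies this inequality, we take it for $F$.

Otherwise let $F$ be a minimal nonempty edge set with $|F|\ge2m(F)+n(F)-1$. It has at least two cameras. By minimality, equality holds and no line has degree one. A partition of its cameras into $t\ge2$ classes splits $F$ into proper subsets $F_1,\dots,F_t$, and $|F_\alpha|\le2m(F_\alpha)+n(F_\alpha)-2$ for each $\alpha$. Adding up, we see that the overlap $\sum_\alpha n(F_\alpha)-n(F)$ is at least $2t-1$. So $F$ is well linked.

Every camera of $F$ has degree at least three, as we see by separating it from the others. If the same held for every line, then $|F|=\frac23|F|+\frac13|F|\ge2m(F)+n(F)$, which is false.
\end{proof}

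\begin{lemma}\label{lem:remove}
Let $F$ be well linked, and let $F'$ be obtained by deleting a line of degree two. For generic $d$, all $\omega_i$ are equal in every solution of
\[
\omega_i-\eta_j\in\CC d_j\qquad(ij\in F').
\]
\end{lemma}

\begin{proof}
Put two cameras in the same class if their vectors $\omega_i$ agree in every solution. Suppose that there are $t\ge2$ classes. Their overlap $s$ in $F'$ is at least $\max(2t-3,2)$, so $2s\ge3t-3$.

Merge each class into one camera, remove repeated edges, and then double every edge. The resulting multigraph $F''$ has $2(n(F')+s)\ge w(F'')-3$ edges. Every solution of our system gives a vector in the kernel of $T_{F''}(d,h)$, for any normals $h$. We take $(d,h)$ generic.

If $F''$ is $3$-sparse, this kernel consists of translations by Lemma~\ref{lem:generic}. Otherwise $F''$ contains a $3$-circuit, on which every kernel vector is a translation by \eqref{eq:circuit}. That circuit has at least two cameras, since a doubled star at one camera is $3$-sparse. In both cases two classes agree in every solution, a contradiction.
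\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orientations}]
A partition of the cameras into $t$ classes splits $E$ into sets $E_1,\dots,E_t$. By (U1),
\[
w(E)-4=r_4(E)\le\sum_\alpha\big(w(E_\alpha)-4\big),
\]
so the overlap is at least $2t-2$. Together with (U3), this says that $G$ is well linked.

Suppose that the $Q_i$ are not all equal. Merge cameras with equal $Q_i$ and remove repeated edges. The result is again well linked, and its cameras have distinct rotations $Q_i$. Take a subgraph $F$ as in Lemma~\ref{lem:degree2}. We number its vertices so that line $1$ is seen exactly by cameras $1$ and $2$.

Let $W$ be the Zariski closure over $\QQ$ of the point $(Q,d,d')$. Since $d'$ is generic, the projection of $W$ to the $d'$-coordinates has surjective differential at this point. Represent $d_1$ and $d'_1$ by unit vectors, so that $\epsilon_iQ_id'_1=d_1$ for $i=1,2$ with signs $\epsilon_i$. Given $\delta\perp d'_1$, choose a tangent vector of $W$ with $\dot d'_1=\delta$ and $\dot d'_j=0$ for $j\ne1$. Write $\dot Q_i=[\omega_i]Q_i$ and $\dot d_j=\eta_j\times d_j$.

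For the edges $ij\in F$ with $j\ne1$ we get $\omega_i-\eta_j\in\CC d_j$. Hence $\omega_1=\omega_2$ by Lemma~\ref{lem:remove}. The two edges at line $1$ give
\[
\omega_1\times d_1+\epsilon_1Q_1\delta=\dot d_1=\omega_2\times d_1+\epsilon_2Q_2\delta .
\]
So $\epsilon_1Q_1$ and $\epsilon_2Q_2$ agree on $(d'_1)^\perp$ as well as on $d'_1$, and they are equal. Taking determinants gives $\epsilon_1=\epsilon_2$. Thus $Q_1=Q_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, sufficiency]
Assume (U1)--(U3). Let $x$ be generic, and let $x'$ be any scene with the same images. Apply to $x'$ a similarity that is generic over $\QQ(x')$. Since the action is free, the new scene has transcendence degree at least $\dim\YG+7$. By (U1) this is $\dim\XG$, so we may assume that $x'$ is generic.

By (U2) and Proposition~\ref{prop:vanishing}, the two scenes have the same vanishing points. By Proposition~\ref{prop:orientations}, the rotations $R_i^{-1}R'_i$ are all equal. After rotating $x'$ we therefore have $R'_i=R_i$, $d'_j=d_j$ and $h'_e=h_e$. So $(c',p')$ lies in the kernel of $T_E(d,h)$. By (U1) and Proposition~\ref{prop:ranks} this kernel has dimension $4$, and it is spanned by $(c,p)$ and the translations. Since $(c',p')$ is not a translation, $x'$ arises from $x$ by a scaling and a translation.
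\end{proof}

\section{Obstructions to Uniqueness}\label{sec:necessary}

It remains to show that the three conditions are necessary. The substantial case is (U2), which plays the role of Hendrickson's condition of redundant rigidity \cite{Hen}.

\begin{proposition}\label{prop:redundant}
If $G$ is uniquely solvable and every line is seen by at least three cameras, then every edge lies in a circuit.
\end{proposition}

Hendrickson deletes an edge and follows the resulting closed motion. In our setting a direction may return to its negative along such a motion, so a parity argument alone is not enough. We combine it with the Hodge index theorem.

Assume that $G$ is uniquely solvable, and fix a generic scene $x$ with real coordinates. Let $\ell=\Upsilon_G(x)$ and
\[
\rho=\big((R_iR_1^{-1})_{i\ge2},\ (R_1d_j)_j\big)\in\SO_3^{m-1}\times(\PP^2)^n .
\]
The vanishing points $v_e$ are morphisms from $\SO_3^{m-1}\times(\PP^2)^n$ to $\PP^2$. An automorphism of $\CC$ that fixes $\ell$ takes $x$ to a similar scene, and so it fixes $\rho$. Hence $\rho$ is rational over $\QQ(\ell)$.

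Call an edge \emph{free} if it lies in no circuit. For a set $B$ of free edges, let $\Bbbk_B\subset\CC$ be the algebraic closure of $\QQ(\ell_e\mid e\notin B)$. Let $V_B$ be the Zariski closure of $\rho$ over $\Bbbk_B$. It is irreducible.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item The variety $V_B$ has dimension $|B|$, and the tuple $(\ell_e)_{e\in B}$ is generic over $\Bbbk_B$.
\item For general image lines $(\ell^*_e)_{e\in B}$, exactly one point of $V_B$ satisfies $\ell^*_e\cdot v_e=0$ for all $e\in B$.
\item If the edge $f$ is not free, then $v_f$ is constant on $V_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_\kappa(E\setminus B)=r_\kappa(E)-|B|$ for $\kappa=3,4$. By the dimension formula of Theorem~\ref{thm:finite}, $(\ell_e)_{e\in B}$ has transcendence degree $2|B|$ over $\Bbbk_B$.

The equations $\ell_e\cdot v_e=0$ for $e\notin B$ hold on $V_B$. Their linearization at $\rho$ is the first system of \eqref{eq:linearized} on $E\setminus B$, with $\omega_1=0$. Its solution space has dimension $w(E)-3-r_3(E\setminus B)=|B|$. So $\dim V_B\le|B|$.

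Consider the incidence variety in $V_B\times(\PP^2)^B$ defined by $\ell^*_e\cdot v_e=0$ for $e\in B$. It is irreducible of dimension $\dim V_B+|B|\le2|B|$, and it contains the point $(\rho,(\ell_e)_{e\in B})$. This point is therefore generic over $\Bbbk_B$, and $\dim V_B=|B|$. Since $\rho$ is rational over $\QQ(\ell)$, the incidence variety maps birationally onto $(\PP^2)^B$. This proves (1) and (2).

For (3), let $H$ be a circuit that contains $f$. It is disjoint from $B$. Normalize the orientations and directions on $H$ at one camera of $H$. By \eqref{eq:circuit} and Proposition~\ref{prop:ranks}, they form an isolated solution of the equations $\ell_e\cdot v_e=0$ for $e\in H$. So $v_f(\rho)$ is defined over $\Bbbk_B$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $C$ be the Zariski closure of $\rho$ over the algebraic closure of a subfield of $\mathbb R$, and suppose that $C$ is a curve. Let $e=ij$ and $f=i'j$ be edges at the same line. If $v_f$ is constant on $C$, then $v_e$ does not map $C$ birationally onto a line.
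\end{lemma}

\begin{proof}
Suppose that it does. Since $\rho$ is real, $C$ is invariant under complex conjugation, and so the line is real. Parametrize it as $u_0+tu_1$ with real orthonormal vectors $u_0,u_1$. The function field of $C$ is then $\CC(t)$.

Represent $v_f$ by a constant unit vector. Then $R_iR_{i'}^{-1}v_f$ is a vector of rational functions on $C$ that represents $v_e$ and has norm one. It equals $g(t)(u_0+tu_1)$ for some $g\in\CC(t)$, and so $g(t)^2(1+t^2)=1$. But $1+t^2$ is not a square in $\CC(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:redundant}]
Let $e$ be a free edge. By Lemma~\ref{lem:free}, $v_e$ maps the curve $V_{\{e\}}$ birationally onto a line. By Lemma~\ref{lem:parity},
\begin{equation}\label{eq:moves}
v_f\text{ is nonconstant on }V_{\{e\}}\text{ for every edge $f$ at the same line as $e$.}
\end{equation}
By Lemma~\ref{lem:free}(3), all edges at that line are free. Choose three of them, $B=\{e_1,e_2,e_3\}$. Take a projective model of the threefold $V_B$ over $\Bbbk_B$ on which the three maps $v_{e_\alpha}$ are morphisms. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the pullbacks of the class of a line. These classes are base point free, and $\Lambda_1\Lambda_2\Lambda_3=1$ by Lemma~\ref{lem:free}(2).

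The pair $(\ell_{e_1},\ell_{e_3})$ is generic over $\Bbbk_B$. The preimages of these two lines therefore meet in an effective $1$-cycle of class $\Lambda_1\Lambda_3$, and this cycle contains the strict transform of $V_{\{e_2\}}$. By \eqref{eq:moves}, $\Lambda_1^2\Lambda_3\ge1$. In the same way $\Lambda_2^2\Lambda_3\ge1$. For nef classes on a projective threefold, the Hodge index inequality \cite[\S1.6.A]{Laz} states that
\[
(\Lambda_1^2\Lambda_3)(\Lambda_2^2\Lambda_3)\le(\Lambda_1\Lambda_2\Lambda_3)^2 .
\]
Hence $\Lambda_1^2\Lambda_3=1$.

So $v_{e_1}$ is dominant, and its fiber through the generic point $\rho$ is a curve on which $\Lambda_3$ has degree one. The components of this fiber are conjugate over $\Bbbk_B(v_{e_1}(\rho))$, so there is only one. It is the closure of $\rho$ over the algebraic closure of that field. On it $v_{e_1}$ is constant and $v_{e_3}$ is birational onto a line. This contradicts Lemma~\ref{lem:parity}, so no edge is free.
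\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}, necessity]
Condition (U1) is clear, and (U2) is Proposition~\ref{prop:redundant}. Suppose that the cameras split into two nonempty groups that share at most two lines. In a generic scene some half-turn preserves these lines; for two lines, its axis is their common perpendicular. Apply it to the cameras of the second group and to all lines that they see. No image line changes. The relative orientation of two cameras from different groups does change, so the new scene is not similar to the old one. Hence (U3) is necessary.
\end{proof}

\section{Examples and Computation}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The inequality $(m-2)(n-3)\ge3$ is the same as $mn\ge3m+2n-3$, so it is necessary for finite solvability. Suppose that it holds. Then $E$ contains a $4$-circuit $H$, which has at least three cameras and four lines. Delete one edge of $H$. Then join each remaining line to two cameras of $H$, and each remaining camera to three lines of $H$. This gives a $4$-sparse set of $3m+2n-4$ edges, and (U1) follows. Condition (U2) holds by symmetry, and (U3) holds because $n\ge3$.

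(2) Conditions (U1) and (U2) are immediate. Split the cameras of a $4$-circuit $H$ into two groups that share $s$ lines. Both groups have $4$-sparse edge sets, so $w(H)-3=|H|\le w(H)+2s-8$. Hence $s\ge3$.

(3) By Hall's theorem, $F$ is $\kappa$-sparse if and only if the following is possible for every $e\in F$. After adding $\kappa$ copies of $e$, each edge is assigned to one of its endpoints, so that a camera receives at most three edges and a line at most two. This is a bipartite matching problem. Since $r_3$ and $r_4$ are matroid rank functions, the greedy algorithm computes them. An edge $e$ lies in a $\kappa$-circuit exactly when $r_\kappa(E\setminus\{e\})=r_\kappa(E)$. Finally, (U3) says that $G$ remains connected after deleting any set of at most two lines.
\end{proof}

The smallest fully visible cases are six lines in three views, five lines in four views, and four lines in five views. We close with examples under partial visibility.

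\begin{example}\label{ex:cycle}
Arrange $m\ge4$ cameras in a cyclic order. For three of the $m$ triples of consecutive cameras, introduce two lines seen by exactly that triple. For each of the other triples, introduce three such lines. This gives $3m-3$ lines and $9m-9=w(E)-3$ edges.

For $F\subseteq E$, the number $|F|-2n(F)$ is at most the number of lines with all three edges in $F$. A proper subset of $m'\ge2$ cameras contains at most $m'-2$ consecutive triples. It follows that every proper subset of $E$ is $4$-sparse, so $E$ is a $4$-circuit. The graph is uniquely solvable and $\YG$ is a hypersurface. Its equation involves every image line in all $m$ views, in contrast with the three-view equations of \cite{BDGRS} for known cameras.\hfill$\diamond$
\end{example}

\begin{example}
Call three cameras that all see six lines a \emph{block}. A block with a fourth camera that sees three of its lines satisfies (U1) and (U3), but not (U2). Two blocks glued along two lines satisfy (U1) and (U2), but not (U3).

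Two blocks glued along one camera are not finitely solvable, because their relative scale is undetermined. Now let a camera that belongs only to the first block see one line of the second. The new edge lies in a $3$-circuit and in no $4$-circuit, and the graph becomes uniquely solvable. Together with Corollary~\ref{cor:main}(2), this shows that (U2) needs both kinds of circuit.\hfill$\diamond$
\end{example}

\end{document}
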